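\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simpler and Faster Algorithm for Minmax Regret Sink Location on Paths with General Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic flow path, the flow stored at the vertices must be evacuated to a sink along edges that have lengths and capacities. When the amount at each vertex is only known to lie in a range, the minmax regret problem asks for the sink whose evacuation time exceeds the best possible one by as little as possible in the worst case.

Golin and Sandeep solved this problem for general capacities in $O(n^4\log n)$ time. We give a short, elementary proof of their theorem, which also improves the bound to $O(n^3\log n)$. The proof fixes a rival sink and a deadline, and asks how much flow can be evacuated in time. The answer has a closed form, so worst-case scenarios never have to be classified.
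\end{abstract}

\section{Introduction}

Dynamic flow networks, which go back to Ford and Fulkerson \cite{FF}, describe flow that takes time to move. The \emph{length} of an edge is the time needed to cross it, and its \emph{capacity} bounds the rate at which flow may enter it. Flow that cannot yet enter an edge waits. Such networks are a standard model of evacuation, in which the \emph{weight} of a vertex is the amount of flow starting there.

The \emph{sink location} problem is to place exits so that evacuation ends as early as possible. Flow is required to be \emph{confluent}, meaning that everything leaving a vertex uses the same edge. With known weights and general capacities, near-linear time suffices for one sink on a tree \cite{MUMF} and for any number of sinks on a path \cite{BGHKK}.

In the \emph{minmax regret} model \cite{KY}, each weight is only known to lie in a range. A sink is judged by the largest possible gap between its evacuation time and that of a sink chosen with hindsight. For one sink on a path with uniform capacities, the $O(n\log^2 n)$ algorithm of \cite{Cheng} was improved to $O(n\log n)$ in \cite{Hig,Wang} and to $O(n)$ in \cite{BK}. Uniform-capacity algorithms also exist for trees \cite{BK,HGK} and for several sinks on a path \cite{AAGS}.

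General capacities were first handled by Golin and Sandeep \cite{GS}, whose main theorem gives an $O(n^4\log n)$ algorithm for one sink on a path. They remark that linear programming would shorten part of their argument at the cost of a factor $n$, and they suggest $O(n^3\log n)$ as a target for future work. We prove their theorem with that better bound.

\begin{theorem}\label{thm:main}
On a path with $n$ edges of arbitrary positive lengths and capacities, and with arbitrary nonnegative weight ranges, a minmax regret sink and its max-regret can be found in $O(n^3\log n)$ time.
\end{theorem}

The proof in \cite{GS} shifts weight between vertices until only two weights vary. It then determines, through a long case analysis, how the optimal evacuation time depends on these two. We work in the opposite direction, fixing a rival sink $y$ and a deadline $T$ and solving for the weights. Meeting the deadline amounts to upper bounds on the prefix sums of the weights left of $y$ and on the suffix sums of those right of $y$. While $y$ stays on one edge, the largest total weight allowed has the explicit form $A(T-y)+B(T+y)$. It then only remains to maximize a sum of two one-variable piecewise-linear functions over a strip.

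Several ingredients come from earlier work. Treating each term of a bottleneck objective separately is a standard device in minmax regret optimization \cite{Av,AB}. From \cite{GS} we keep the split into left and right regret, the outer binary search, the lowering of the weights beyond the critical vertex, and the edge-by-edge treatment of $y$. Our $A$ and $B$ play the role of inverse evacuation times; such inverses are also added in \cite[Section 7.1]{GS}, for two varying weights. The only result on evacuation that we import is the known formula for the objective function, Lemma~\ref{lem:evac}.

Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:red} contains the main step, which eliminates the weights. Section~\ref{sec:alg} derives Theorem~\ref{thm:main} from an evaluation procedure that is given in Section~\ref{sec:eval}. Section~\ref{sec:conc} lists possible extensions.

\medskip
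\emph{Note: As in \cite{GS}, sinks may lie anywhere on the path. The version with sinks restricted to vertices is covered at the end of Section~\ref{sec:alg}. Arithmetic operations and comparisons take unit time.}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamic Confluent Flows on Paths}

The path is the segment $P=[x_0,x_n]$, with vertices $x_0<x_1<\dots<x_n$ and $n\ge1$. Edge $[x_i,x_{i+1}]$ has capacity $c_i>0$. For points $x<x'$ of $P$, let $c(x,x')$ be the least capacity of an edge meeting the open interval $(x,x')$.

A \emph{scenario} $s$ gives each vertex $x_i$ a weight $w_i(s)\ge0$. Write $W_{i,j}(s)=\sum_{t=i}^j w_t(s)$ and $[z]_+=\max\{z,0\}$. Empty sums are $0$, empty maxima are $-\infty$, and empty minima are $+\infty$. For $x_i<x$ and for $x_j>x$, respectively, set
\[
g_i(x:s)=x-x_i+\frac{W_{0,i}(s)}{c(x_i,x)},\qquad
h_j(x:s)=x_j-x+\frac{W_{j,n}(s)}{c(x,x_j)}.
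\]
Let $\Theta(x:s)$ be the time needed to evacuate all flow to a sink at $x$. The following formula is also the starting point of \cite{GS}, whose convention for zero weights we follow.

\begin{lemma}[\cite{AAGS}; see also \cite{BGHKK}]\label{lem:evac}
\[
\Theta(x:s)=\max\Bigl\{0,\ \max_{x_i<x,\ W_{0,i}(s)>0} g_i(x:s),\ \max_{x_j>x,\ W_{j,n}(s)>0} h_j(x:s)\Bigr\}.
\]
\end{lemma}

Only vertices of positive weight matter here. Indeed, if $W_{0,i}(s)>0$ and $k\le i$ is the last index with $w_k(s)>0$, then $W_{0,k}(s)=W_{0,i}(s)$ and $c(x_k,x)\le c(x_i,x)$, so $g_k(x:s)\ge g_i(x:s)$. The right side is symmetric. Hence
\begin{equation}\label{eq:pos}
\Theta(x:s)=\max\Bigl\{0,\ \max_{x_k<x,\ w_k(s)>0} g_k(x:s),\ \max_{x_k>x,\ w_k(s)>0} h_k(x:s)\Bigr\}.
\end{equation}

\subsection{Regret}

The input specifies ranges $0\le w_i^-\le w_i^+$. The legal scenarios form the box $\calS=\prod_i[w_i^-,w_i^+]$, and $s^-$ denotes the scenario with weights $w_i^-$.

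\begin{definition}[Max-regret]
Set
\[
\Theta_{\OPT}(s)=\inf_{y\in P}\Theta(y:s),\qquad
R_{\max}(x)=\sup_{s\in\calS}\bigl(\Theta(x:s)-\Theta_{\OPT}(s)\bigr).
\]
A \emph{minmax regret sink} is a point of $P$ that minimizes $R_{\max}$.
\end{definition}

We never need the infimum or supremum above to be attained. That $R_{\max}$ has a minimizer will follow from the algorithm.

\begin{definition}[Left and right regret]\label{def:GH}
Let $K=\{k: w_k^+>0\}$. For $k\in K$ and $x>x_k$, set
\[
G_k(x)=\sup\bigl\{g_k(x:s)-\Theta(y:s)\ :\ y\in P,\ s\in\calS,\ w_k(s)>0\bigr\}.
\]
For $x<x_k$, define $H_k(x)$ in the same way with $h_k$ in place of $g_k$. Set
\[
G(x)=\max_{k\in K,\ x_k<x}G_k(x),\qquad H(x)=\max_{k\in K,\ x_k>x}H_k(x).
\]
\end{definition}

\begin{lemma}\label{lem:GH}
$R_{\max}(x)=\max\{0,G(x),H(x)\}$. The function $G$ is nondecreasing and $H$ is nonincreasing. For $x_m<x<x_{m+1}$,
\[
G(x)=G(x_{m+1})-(x_{m+1}-x),\qquad H(x)=H(x_m)-(x-x_m).
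\]
\end{lemma}

\begin{proof}
Subtract $\Theta_{\OPT}(s)$ from \eqref{eq:pos}. The left side is then nonnegative, so the term $-\Theta_{\OPT}(s)\le 0$ on the right may be replaced by $0$. Taking the supremum over $s$ gives the first claim.

As $x$ grows, $c(x_k,x)$ can only decrease and the set $\{k:x_k<x\}$ can only grow, so $G$ is nondecreasing. Both are constant on $(x_m,x_{m+1}]$, so every $g_k$ involved has slope $1$ there. This gives the formula for $G$. The claims for $H$ are symmetric.
\end{proof}

\section{Reduction to a rival sink and a deadline}\label{sec:red}

This section expresses $G_k(x)$ without reference to scenarios. Reflecting the path does the same for $H_k(x)$.

A \emph{cell} is a single vertex or a closed edge, that is, an interval $C=[x_p,x_q]$ with $q\in\{p,p+1\}$. We encode a sink $y\in C$ and a deadline $T$ as
\begin{equation}\label{eq:coords}
\alpha=T-y,\quad \beta=T+y,\qquad\text{so that}\qquad T=\frac{\alpha+\beta}{2},\quad y=\frac{\beta-\alpha}{2}.
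\end{equation}
Consider the inequalities
\begin{align}
W_{0,i}(s)&\le c(x_i,x_q)\,[\alpha+x_i]_+ &&(0\le i<q),\tag{L}\\
W_{j,n}(s)&\le c(x_p,x_j)\,[\beta-x_j]_+ &&(p<j\le n).\tag{R}
\end{align}
System (L) involves only $\alpha$ and $w_0,\dots,w_p$, and system (R) only $\beta$ and $w_{p+1},\dots,w_n$. Both remain true when weights are lowered or $\alpha,\beta$ are raised.

\begin{lemma}\label{lem:deadline}
Let $y\in C$ and $T\ge0$. If $s$ satisfies \textup{(L)} and \textup{(R)}, then $\Theta(y:s)\le T$. The converse holds if $C$ is the smallest cell containing $y$.
\end{lemma}

\begin{proof}
Suppose that $C$ is the smallest cell containing $y$. Then $x_i<y$ exactly when $i<q$, and for these $i$ we have $c(x_i,y)=c(x_i,x_q)$. So inequality $i$ of (L) says that $W_{0,i}(s)=0$ or $g_i(y:s)\le T$. Likewise, inequality $j$ of (R) says that $W_{j,n}(s)=0$ or $h_j(y:s)\le T$. Lemma~\ref{lem:evac} gives the equivalence.

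Otherwise $C$ is an edge with endpoint $y$. Passing from the cell $\{y\}$ to $C$ can only add inequalities and lower capacities, so the inequalities for $C$ imply those for $\{y\}$.
\end{proof}

\begin{definition}\label{def:AB}
Fix $k\in K$ and a cell $C=[x_p,x_q]$. Let $u_t=w_t^+$ for $t\le k$ and $u_t=w_t^-$ for $t>k$, and write $U_{i,j}=\sum_{t=i}^j u_t$. Set
\begin{align*}
A(\alpha)&=\min\Bigl\{U_{0,p},\ \min_{0\le i<q}\bigl(c(x_i,x_q)[\alpha+x_i]_+ +U_{i+1,p}\bigr)\Bigr\},\\
B(\beta)&=\min\Bigl\{U_{p+1,n},\ \min_{p<j\le n}\bigl(c(x_p,x_j)[\beta-x_j]_+ +U_{p+1,j-1}\bigr)\Bigr\}.
\end{align*}
Let $\alpha_0$ be the least $\alpha\ge -x_k$ at which $s^-$ satisfies (L), and let $\beta_0$ be the least $\beta\ge x_k$ at which $s^-$ satisfies (R). Finally, set
\[
D_{k,C}=\{(\alpha,\beta)\ :\ \alpha\ge\alpha_0,\ \ \beta\ge\beta_0,\ \ 2x_p\le\beta-\alpha\le 2x_q\}.
\]
\end{definition}

In terms of \eqref{eq:coords}, a point lies in $D_{k,C}$ exactly when $y\in C$, $T\ge|y-x_k|$, and $s^-$ satisfies (L) and (R). The next lemma is a simple instance of max-flow min-cut duality, and we prove it directly.

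\begin{lemma}\label{lem:mass}
Let $(\alpha,\beta)\in D_{k,C}$. The maximum of $W_{0,k}(s)$ over all $s\in\calS$ satisfying \textup{(L)} and \textup{(R)} is $A(\alpha)+B(\beta)-U_{k+1,n}$.
\end{lemma}

\begin{proof}
Lowering $w_t$ to $w_t^-$ for all $t>k$ preserves (L), (R) and $W_{0,k}$. So we may require $w_t^-\le w_t\le u_t$ for all $t$, and then $W_{0,k}=W_{0,p}+W_{p+1,n}-U_{k+1,n}$. Since (L) and (R) share no weights, $W_{0,p}$ and $W_{p+1,n}$ can be maximized separately. The maxima exist because the feasible set is compact and contains $s^-$.

By (L) and the bounds $w_t\le u_t$, each term in the definition of $A(\alpha)$ is an upper bound on $W_{0,p}$. Take weights that maximize $W_{0,p}$. Let $i$ be the last index at which (L) holds with equality, or $i=-1$ if there is none. For $i<t\le p$, the weight $w_t$ occurs only in slack inequalities of (L). Thus $w_t=u_t$, since otherwise it could be raised. So $W_{0,p}=W_{0,i}+U_{i+1,p}$, which is one of the terms defining $A(\alpha)$. The maximum of $W_{0,p}$ is therefore $A(\alpha)$. The same argument, using the first index at which (R) holds with equality, shows that the maximum of $W_{p+1,n}$ is $B(\beta)$.
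\end{proof}

\begin{theorem}\label{thm:red}
Let $k\in K$ and $x>x_k$. For each cell $C$, with $A$ and $B$ as in Definition~\ref{def:AB}, set
\[
F_{k,C}(\alpha,\beta)=x-x_k+\frac{A(\alpha)+B(\beta)-U_{k+1,n}}{c(x_k,x)}-\frac{\alpha+\beta}{2}.
\]
Then
\[
G_k(x)=\max_{C}\ \sup_{(\alpha,\beta)\in D_{k,C}}F_{k,C}(\alpha,\beta).
\]
\end{theorem}

\begin{proof}
($\le$) Take $y\in P$ and $s\in\calS$ with $w_k(s)>0$. Let $T=\Theta(y:s)$, let $C$ be the smallest cell containing $y$, and define $\alpha,\beta$ by \eqref{eq:coords}. By Lemma~\ref{lem:deadline}, $s$ satisfies (L) and (R), and hence so does $s^-$. By \eqref{eq:pos}, $T\ge|y-x_k|$. Thus $(\alpha,\beta)\in D_{k,C}$, and Lemma~\ref{lem:mass} gives $g_k(x:s)-\Theta(y:s)\le F_{k,C}(\alpha,\beta)$.

($\ge$) Take a cell $C$ and $(\alpha,\beta)\in D_{k,C}$, with corresponding $y\in C$ and $T\ge0$. Let $s$ attain the maximum in Lemma~\ref{lem:mass}. Then $g_k(x:s)-T=F_{k,C}(\alpha,\beta)$, and $\Theta(y:s)\le T$ by Lemma~\ref{lem:deadline}. If $w_k(s)>0$, this shows that $G_k(x)\ge F_{k,C}(\alpha,\beta)$.

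If $w_k(s)=0$, raise it to $\varepsilon\in(0,w_k^+]$, and raise each of $T,\alpha,\beta$ by $\delta=\varepsilon/\min_t c_t$. The weight $w_k$ occurs in (L) only for $i\ge k$ and in (R) only for $j\le k$. For these indices we already had $\alpha+x_i\ge0$ and $\beta-x_j\ge0$, so their right-hand sides grow by at least $\varepsilon$. Hence (L) and (R) still hold, and the new scenario shows that $G_k(x)\ge F_{k,C}(\alpha,\beta)-\delta$ at the original point $(\alpha,\beta)$. Now let $\varepsilon\to0$.
\end{proof}

\section{The Algorithm}\label{sec:alg}

Section~\ref{sec:eval} proves the following.

\begin{theorem}\label{thm:eval}
Given $k\in K$, $x>x_k$ and a cell $C$, the supremum of $F_{k,C}$ over $D_{k,C}$ can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(n^2)$ pairs $(k,C)$. By Theorems~\ref{thm:red} and~\ref{thm:eval}, $G(x)$ can be evaluated at any point in $O(n^3)$ time. By symmetry, so can $H(x)$.

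Since $G(x_0)=H(x_n)=-\infty$, a binary search with $O(\log n)$ evaluations finds an index $m$ with
\[
G(x_m)\le H(x_m)\qquad\text{and}\qquad G(x_{m+1})\ge H(x_{m+1}).
\]
For $x\le x_m$, Lemma~\ref{lem:GH} gives $R_{\max}(x)\ge\max\{0,H(x_m)\}=R_{\max}(x_m)$. Likewise $R_{\max}(x)\ge R_{\max}(x_{m+1})$ for $x\ge x_{m+1}$. On the open edge $(x_m,x_{m+1})$, the same lemma shows that $R_{\max}$ equals
\[
\rho(x)=\max\bigl\{0,\ G(x_{m+1})-(x_{m+1}-x),\ H(x_m)-(x-x_m)\bigr\}.
\]
At the two endpoints, $R_{\max}\le\rho$ by the monotonicity of $G$ and $H$.

In $O(1)$ time, find a point $x^*$ minimizing $\rho$ on $[x_m,x_{m+1}]$. Every $x$ in the open edge satisfies $R_{\max}(x^*)\le\rho(x^*)\le\rho(x)=R_{\max}(x)$. So the best of $x_m$, $x^*$ and $x_{m+1}$ is a minmax regret sink, and we evaluate $R_{\max}$ at all three. The total time is $O(n^3\log n)$.
\end{proof}

\paragraph{Sinks on vertices}
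If both $x$ and $y$ are restricted to vertices, Theorem~\ref{thm:red} holds, with the same proof, when $C$ ranges over the vertex cells only. The binary search is unchanged, and the better of $x_m$ and $x_{m+1}$ is optimal.

\section{The proof of Theorem~\ref{thm:eval}}\label{sec:eval}

We use two folklore routines: the stack construction of a lower envelope and the sliding-window maximum. Fix $k$, $x$ and $C$, and write $F=F_{k,C}$ and $D=D_{k,C}$.

All capacities and sums in Definition~\ref{def:AB} are running minima and running sums, so they take $O(n)$ time to compute. So do $\alpha_0$ and $\beta_0$: for $s=s^-$, inequality $i$ of (L) is vacuous if $W_{0,i}(s^-)=0$ and otherwise reads $\alpha\ge W_{0,i}(s^-)/c(x_i,x_q)-x_i$, and (R) is similar.

\begin{lemma}\label{lem:env}
The functions $A$ on $[\alpha_0,\infty)$ and $B$ on $[\beta_0,\infty)$ are continuous and piecewise linear with $O(n)$ pieces. The pieces can be listed in order in $O(n)$ time.
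\end{lemma}

\begin{proof}
Let $f_{-1}=U_{0,p}$ and $f_i(\alpha)=c(x_i,x_q)[\alpha+x_i]_+ +U_{i+1,p}$ for $0\le i<q$. Put $A_i=\min\{f_{-1},\dots,f_i\}$, so that $A=A_{q-1}$. As $i$ grows, $f_i$ starts to rise earlier and rises at least as steeply. Hence $f_i-A_{i-1}=\max_{t<i}(f_i-f_t)$ is nondecreasing.

It follows that $A_i$ equals $f_i$ on an initial, possibly empty, part of $[\alpha_0,\infty)$ and equals $A_{i-1}$ on the rest. To build $A_i$, scan the pieces of $A_{i-1}$ from the left until the crossing is found. Every scanned piece but the last is deleted, and at most two pieces are inserted. So there are $O(n)$ insertions and deletions in total. For $B$, add the terms in the order $j=n,n-1,\dots,p+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Up to an additive constant, $F(\alpha,\beta)=\varphi(\alpha)+\psi(\beta)$, where
\[
\varphi(\alpha)=\frac{A(\alpha)}{c(x_k,x)}-\frac\alpha2,\qquad
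\psi(\beta)=\frac{B(\beta)}{c(x_k,x)}-\frac\beta2 .
\]
Lemma~\ref{lem:env} provides the sorted breakpoints $a$ of $\varphi$ and $b$ of $\psi$, among which we count $\alpha_0$ and $\beta_0$. The lines $\alpha=a$ and $\beta=b$ cut $D$ into closed convex polygons, possibly unbounded or degenerate, none of which contains a whole line. On each polygon $F$ is affine. It is also bounded above, since $A$ and $B$ are bounded and $\alpha+\beta\ge0$. So its supremum is attained at a corner of one of the polygons. There are two kinds of corners.

\emph{Corners on $\beta-\alpha=2x_p$ or $\beta-\alpha=2x_q$.} Such a corner has a breakpoint as one of its coordinates. Walking along each of the two lines while merging the two breakpoint lists evaluates $F$ at all these corners in $O(n)$ time.

\emph{Pairs $(a,b)$ of breakpoints in $D$.} For each $a$ we need the largest $\psi(b)$ over the breakpoints $b$ in the window $[a+2x_p,\,a+2x_q]$. Process the values $a$ in increasing order, so that the window slides to the right. Keep a sorted list of those $b$ in the window whose $\psi$-value exceeds that of all later breakpoints in the window. The front of this list, if any, is the best choice of $b$. An entering breakpoint removes from the back all entries with no larger value and is then appended. Breakpoints that leave the window are removed from the front. Each breakpoint is inserted and removed at most once, so this too takes $O(n)$ time.
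\end{proof}

\emph{Note: The sliding window is needed only for the improved bound. Trying all $O(n^2)$ pairs $(a,b)$ already gives the $O(n^4\log n)$ bound of \cite{GS}.}

\section{Conclusion and Possible Extensions}\label{sec:conc}

Once the rival sink and its deadline are fixed, the worst choice of weights is governed by the formula in Lemma~\ref{lem:mass}. This yields an $O(n^3\log n)$ algorithm for one minmax regret sink on a path with general capacities.

The algorithm solves its $O(n^2)$ subproblems $(k,C)$ independently, although neighboring ones have very similar envelopes. Sharing work between them might lower the running time. It is also natural to ask whether fixing a deadline helps on trees or with several sinks.

\end{document}
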